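\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\eps}{\epsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hel}{\mathcal{H}_{\rm el}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\hfill\rule{7pt}{9pt}\medskip}

\begin{document}

\title{A Short Proof of the Exponential Accuracy of the\\
Time--Dependent Born--Oppenheimer Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hagedorn and Joye that the optimally
truncated time--dependent Born--Oppenheimer expansion follows an exact solution
of the molecular Schr\"odinger equation, and stays localized near a classical
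path, up to errors $C\exp(-\Gamma/\eps^2)$. Here $\eps^4$ is the ratio of the
electronic and nuclear masses.

The hypotheses and the approximate solution are unchanged. We measure the terms
of the expansion in norms that depend on the order of truncation. In these norms
their growth is governed by a single linear recursive inequality.
\end{abstract}

\section{Introduction}

In this paper we reprove the main theorem of Hagedorn and Joye \cite{HJ}. It
concerns the small $\eps$ behavior of solutions to
\begin{equation}\label{schr}
i\eps^2\,\partial_t\Psi=H(\eps)\Psi,\qquad
H(\eps)=-\frac{\eps^4}{2}\Delta_X+h(X),
\end{equation}
in $L^2(\R^d,\Hel)$. The variable $X$ describes the nuclei, and the operator
$h(X)$ acts on the Hilbert space $\Hel$ of the electrons.

Hagedorn \cite{H80,H86} constructed asymptotic solutions to (\ref{schr}) in which
the electrons occupy an isolated level $E(X)$ and the nuclei follow a classical
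orbit in the potential $E$. For analytic $h$, it is shown in \cite{HJ} that
keeping about $g^2/\eps^2$ terms of such an expansion, with $g$ small, leaves an
exponentially small error.

The difficulty is to bound the $n^{\rm th}$ term by $C^nn^{n/2}$. The recursion
that produces it involves multiplications by polynomials, derivatives in space and
time, and integrations in time. In \cite{HJ} each term is split into exponentially
many pieces, labeled by indices that record these operations. A factorial bound
on all spatial derivatives of each piece is carried through seventeen kinds of
contributions. The pieces are then counted and summed, and a residual consisting of
some thirty terms is estimated.

We avoid the splitting by fixing the number $M$ of terms first and letting the
norms depend on $M$. We use suprema over complex domains that shrink by a multiple
of $1/M$ at each step, with the weight $e^{-M|t|}$. The basic operations then have
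the following costs:
\[
y,\ \nabla_y:\ \ M^{1/2},\qquad\qquad \partial_t,\ \nabla_w:\ \ M,\qquad\qquad
\int_0^t ds:\ \ M^{-1},
\]
where $w$ and $y$ are the slow and fast nuclear variables. As a result, the
operator that multiplies $\eps^m$ in the equation costs $M^{m/2}$. Solving for the
nuclear wave function loses two powers of $\eps$, but it also requires an
integration in time, which repays exactly this loss. Removing the weight at the end
costs $e^{MT}$ on a time interval $[0,T]$. That factor is harmless because it is
only exponential in $M$. Finally, one moment bound controls the Taylor remainder of
$E$, the errors due to the cut--off, and the localization.

\medskip\noindent{\bf Remarks:}

\smallskip\noindent{\bf 1.}\quad The theorem and the multiple scales expansion are
taken from \cite{HJ} and the earlier work cited there. Optimal truncation in
adiabatic problems goes back to Berry \cite{Berry} and Nenciu \cite{Nenciu}.
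Hagedorn and Joye used ladder operators to bound powers of $y$ in \cite{HJsc}, and
Cauchy estimates in time in \cite{HJ,HJad}. Shrinking a complex domain in equal
steps is a standard device of averaging theory; see Neishtadt \cite{Neishtadt}.
Exponential weights that make time integration a small operator are due to Bielecki
\cite{Bielecki}. Our contribution is to tie both the step size and the weight to
the order of truncation, so that the adiabatic and semiclassical estimates become
one estimate.

\smallskip\noindent{\bf 2.}\quad Nenciu and Sordoni \cite{NS} and Martinez and
Sordoni \cite{MS} obtain exponentially accurate decoupling of electronic levels by
constructing almost invariant subspaces with pseudodifferential methods; see also
the review \cite{PST}. Their results cover more general states, but a further
semiclassical analysis is needed to describe the nuclei. For the explicit expansion
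considered here, we know of no earlier proof other than the original one.

\smallskip\noindent{\bf 3.}\quad We use no estimate from \cite{HJ} or \cite{HJsc}.
Beyond elementary analysis, we need only analytic perturbation theory for a simple
eigenvalue and the algebraic properties of wave packets listed in
Section~\ref{wp}.

\subsection{Hypotheses}

Our assumptions are those of \cite{HJ}.
\begin{itemize}
\item[{\bf H$_0$}] The operators $h(X)$, $X\in\R^d$, are self-adjoint on a common
dense domain $\mathcal D\subset\Hel$ and have a common lower bound. For some
$\delta>0$ and all $\psi\in\mathcal D$, the map $X\mapsto h(X)\psi$ extends
analytically to $\{z\in\C^d:\max_k|{\rm Im}\,z_k|<\delta\}$.
\item[{\bf H$_1$}] On an open set $\Xi\subset\R^d$, $h(X)$ has an isolated simple
eigenvalue $E(X)$, understood to be a continuous function of $X$.
\end{itemize}
Let $P(X)$ be the eigenprojection. Let $r(X)$ be the reduced resolvent, which is
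zero on the range of $P(X)$ and inverts $h(X)-E(X)$ on its orthogonal complement.
By perturbation theory for families of type A \cite[Chapter VII]{Kato}, $E$, $P$
and $r$ are real analytic on $\Xi$, the last two in operator norm.

We define $H(\eps)$ as a form sum. We use only that it is self-adjoint and is given
by (\ref{schr}) on those $\Psi\in C_c^\infty(\R^d,\Hel)$ that take values in
$\mathcal D$ and satisfy $h(\cdot)\Psi(\cdot)\in L^2$. Inner products are linear in
the second argument.

\subsection{Summary of the Main Results}

Let $\Psi_N$ be the expansion truncated at order $N$. Theorem~\ref{main} bounds its
error, and also its $N^{\rm th}$ moment about the classical path, by a multiple of
$(K\eps\sqrt N)^N$, where $K$ is a constant. With
$N=\lfloor g^2/\eps^2\rfloor$, this gives both assertions of
\cite[Theorem 4.1]{HJ}. Sections \ref{wp} and \ref{expand} recall the construction,
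and the proof is in Sections \ref{AP}--\ref{err} and \ref{tech}.
Section~\ref{gene} treats a larger class of initial states.

\section{Wave Packets and Classical Motion}\label{wp}

Fix a solution on $[0,T]$, with $a(t)\in\Xi$, to
\begin{equation}\label{newton}
\dot a=\eta,\quad \dot\eta=-\nabla E(a),\quad \dot A=iB,\quad
\dot B=iE^{(2)}(a)A,\quad \dot S=\tfrac12\eta^2-E(a).
\end{equation}
Here $E^{(2)}$ is the Hessian, $S(0)=0$, and the complex $d\times d$ matrices $A$
and $B$ satisfy $A^tB=B^tA$ and $A^*B+B^*A=2I$ at $t=0$, hence at all times. The
solution is real analytic in $t$ near $[0,T]$. We denote the Taylor terms of $E$
along the orbit by
\[
E_m(y,t)=\sum_{|\alpha|=m}\frac{(D^\alpha E)(a(t))}{\alpha!}\,y^\alpha .
\]

Hagedorn's wave packets are indexed by multi-indices $j$ and defined by
\[
\ffi_0(y,t)=\pi^{-d/4}(\det A)^{-1/2}e^{-y\cdot BA^{-1}y/2},\qquad
\ffi_j=\frac1{\sqrt{j!}}\prod_{l=1}^d
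\Big(\frac{(B^*y-A^*\nabla_y)_l}{\sqrt2}\Big)^{j_l}\ffi_0,
\]
with the square root of $\det A(t)$ continuous in $t$. We need three of their
properties \cite{raise}. For each $t$ they are orthonormal in $L^2(\R^d)$. They
satisfy
\begin{equation}\label{quad}
\big(i\partial_t+\tfrac12\Delta_y-E_2(y,t)\big)\ffi_j=0 .
\end{equation}
Finally, if $e_l$ denotes the $l^{\rm th}$ unit multi-index, then
\begin{equation}\label{ladder}
\begin{aligned}
y_k\,\ffi_j&=\frac1{\sqrt2}\sum_{l=1}^d\Big(A_{kl}\sqrt{j_l+1}\;\ffi_{j+e_l}
+\overline{A}_{kl}\sqrt{j_l}\;\ffi_{j-e_l}\Big),\\
\partial_{y_k}\ffi_j&=\frac1{\sqrt2}\sum_{l=1}^d\Big(-B_{kl}\sqrt{j_l+1}\;
\ffi_{j+e_l}+\overline{B}_{kl}\sqrt{j_l}\;\ffi_{j-e_l}\Big).
\end{aligned}
\end{equation}

\section{The Expansion in Powers of $\eps$}\label{expand}

In this section we write the expansion of \cite{HJ} in a compact form.

Let $W$ be a closed ball centered at $0$, such that $a(t)+W\subset\Xi$ for
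$t\in[0,T]$. Choose a unit eigenvector $\Phi(w,0)$ in the range of $P(a(0)+w)$ that
is real analytic in $w$ near $W$. Extend it in time by Kato's transport equation
$\dot\Phi=[\dot P,P]\Phi$, where $P=P(a(t)+w)$ and a dot means $\partial_t$ at
fixed $w$. This linear equation has analytic coefficients. Its solution
$\Phi(w,t)$ is the real analytic unit eigenvector singled out by the phase
condition of \cite{HJ},
\begin{equation}\label{phase}
\langle\Phi,\dot\Phi\rangle=0 .
\end{equation}
From now on $r$ stands for $r(a(t)+w)$, and $G=h(a(t)+w)-E(a(t)+w)$.

To a function $u(w,y,t)$ with values in $\Hel$ we associate the wave function
\[
\Psi[u](X,t)=\eps^{-d/2}\,e^{i(S(t)+\eta(t)\cdot w)/\eps^2}\,u(w,w/\eps,t),
\qquad w=X-a(t).
\]
By (\ref{newton}), moving $i\eps^2\partial_t-H(\eps)$ past the phase factor and
changing variables from $X$ to $w$ turns it into
\[
i\eps^2\partial_t+\frac{\eps^4}2\Delta_w-G-\big(E(a+w)-E(a)-\nabla E(a)\cdot w\big).
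\]
On functions of $(w,w/\eps)$, the chain rule replaces $\nabla_w$ by
$\nabla_w+\eps^{-1}\nabla_y$. Thus, for any $M\ge4$ and any smooth
$\mathcal D$--valued $u$ supported in $w\in W$, we have the exact identity
\begin{equation}\label{ident}
\big(i\eps^2\partial_t-H(\eps)\big)\Psi[u]
=\Psi\Big[\Big(\sum_{m=2}^M\eps^mL_m-G-R_M\Big)u\Big],
\end{equation}
where $R_M(w,t)=E(a(t)+w)-\sum_{m=0}^ME_m(w,t)$ and
\[
\begin{aligned}
L_2&=i\partial_t+\tfrac12\Delta_y-E_2(y,t),&\qquad
L_3&=\nabla_w\cdot\nabla_y-E_3(y,t),\\
L_4&=\tfrac12\Delta_w-E_4(y,t),& L_m&=-E_m(y,t)\quad(m\ge5).
\end{aligned}
\]
A formal solution $\sum_n\eps^n\phi_n$ must therefore satisfy
\begin{equation}\label{order}
G\,\phi_n=\sum_{m=2}^nL_m\,\phi_{n-m},\qquad n\ge0,
\end{equation}
where empty sums are zero. We write $\phi_n=g_n\Phi+\phi_n^\perp$ with
$\langle\Phi,\phi_n^\perp\rangle=0$. As in \cite{HJ}, we impose
\[
g_0=\sum_{|j|\le J}c_j\,\ffi_j(y,t),\qquad\quad g_n(w,y,0)=0\quad(n\ge1),
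\]
with given constants $c_j$.

We call a finite sum $u=\sum_ju_j(w,t)\,\ffi_j(y,t)$, with scalar or
$\Hel$--valued coefficients, an {\em amplitude}. Its {\em degree} is the largest
$|j|$ that occurs. By (\ref{quad}), $L_2$ acts as $i\partial_t$ on the
coefficients. We let $\I$ denote integration of the coefficients:
\[
L_2u=\sum_ji\,\dot u_j\,\ffi_j,\qquad\quad
\I u=\sum_j\Big(\int_0^tu_j(w,s)\,ds\Big)\ffi_j .
\]
By (\ref{phase}) and the derivative of $\langle\Phi,\phi_n^\perp\rangle=0$, we have
$\langle\Phi,L_2\phi_n\rangle=L_2g_n-i\langle\dot\Phi,\phi_n^\perp\rangle$. Now take
the component of (\ref{order}) orthogonal to $\Phi$ at order $n$, and the component
along $\Phi$ at order $n+2$. We find that the system (\ref{order}), with the above
conditions on the $g_n$, is equivalent to $\phi_0=g_0\Phi$ and, for $n\ge1$,
\begin{align}
\phi_n^\perp&=r\sum_{k=0}^{n-2}L_{n-k}\,\phi_k,\label{recperp}\\
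g_n&=\I\Big(\langle\dot\Phi,\phi_n^\perp\rangle
+i\sum_{k=0}^{n-1}\langle\Phi,L_{n+2-k}\,\phi_k\rangle\Big).\label{recg}
\end{align}
These formulas determine $\phi_n^\perp$, and then $g_n$, from the earlier terms.
By (\ref{ladder}), $L_m$ raises the degree by at most $m$. By induction, $g_n$ and
$\phi_n^\perp$ are amplitudes of degree at most $J+3n$. The coefficients of
$\phi_n$ lie in $\mathcal D$, and $G\phi_n$ is smooth by (\ref{order}).

\section{The Main Result}\label{mr}

Let $F(w)$ be a smooth real function that is supported in $W$ and equals $1$ for
$|w|\le b_0$, where $b_0>0$. The approximate solution of \cite{HJ} is
\begin{equation}\label{approx}
\Psi_N=\Psi\Big[F\,\Big(\sum_{n=0}^N\eps^ng_n\Phi
+\sum_{n=2}^{N+2}\eps^n\phi_n^\perp\Big)\Big].
\end{equation}
(In \cite{HJ} the factor $\eps^{-d/2}$ is included in $g_n$ and $\phi_n^\perp$.)
We set $|c|_1=\sum_j|c_j|$. Norms of wave functions are taken in $L^2(\R^d,\Hel)$.

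\begin{thm}\label{main}
Assume {\bf H$_0$} and {\bf H$_1$}. There is a constant $K$, independent of $\eps$,
$N$, $J$ and the $c_j$, such that if $N\ge\max(J,2)$ and $K\eps\sqrt N\le1$, then
for all $t\in[0,T]$,
\begin{align}
\big\|e^{-itH(\eps)/\eps^2}\Psi_N(0)-\Psi_N(t)\big\|
&\le|c|_1\,(K\eps\sqrt N)^N,\label{A}\\
\big\|\,|X-a(t)|^N\,\Psi_N(t)\big\|&\le|c|_1\,(K\eps\sqrt N)^N.\label{B}
\end{align}
In particular, let $0<g<1/K$, and let $\Psi_*=\Psi_N$ with
$N=\lfloor g^2/\eps^2\rfloor$. For $\eps^2\le g^2/\max(J,2)$ and $t\in[0,T]$,
\begin{equation}\label{expA}
\big\|e^{-itH(\eps)/\eps^2}\Psi_*(0)-\Psi_*(t)\big\|
\le\frac{|c|_1}{Kg}\,e^{-\Gamma(g)/\eps^2},\qquad \Gamma(g)=g^2\ln\frac1{Kg}>0 .
\end{equation}
If $b>0$ and also $g<b/K$, then
\begin{equation}\label{expB}
\Big(\int_{|X-a(t)|>b}\|\Psi_*(X,t)\|_{\Hel}^2\,dX\Big)^{1/2}
\le\frac{b\,|c|_1}{Kg}\,e^{-\gamma(g)/\eps^2},\qquad
\gamma(g)=g^2\ln\frac b{Kg}>0 .
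\end{equation}
\end{thm}

By linearity, we assume $|c|_1=1$ in the proof. The letters $C$, $C_1$, $C_2$ and
$\kappa$ denote constants that are at least $1$ and depend only on $h$, $E$,
$\Phi$, $W$, $F$, $T$ and the solution to (\ref{newton}). They never depend on
$\eps$, $J$, the $c_j$, or any of the integers $M,N,n,m,k$. The value of $C$ may
change from one occurrence to the next.

\section{Analytic Continuation}\label{AP}

For $s\ge0$, let $\Omega(s)$ be the compact set of $(w,t)\in\C^d\times\C$ whose
distance from $W\times[0,T]$, in the maximum norm on $\C^{d+1}$, is at most $s$.
If $\Omega(s)$ contains $(w,t)$, it contains the segment from $(w,0)$ to $(w,t)$.

The functions
\begin{equation}\label{data}
A,\quad\overline A,\quad B,\quad\overline B,\quad E(a(t)+w),\quad r,\quad\Phi,\quad
\langle\Phi,\,\cdot\,\rangle,\quad\langle\dot\Phi,\,\cdot\,\rangle
\end{equation}
are real analytic near $W\times[0,T]$; the last two take values in the dual of
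$\Hel$. So, for some $\rho>0$, they all have bounded holomorphic extensions to the
interior $\Omega$ of $\Omega(3\rho)$. We keep the same symbols for the extensions.
Cauchy's inequalities give
\begin{equation}\label{DE}
|D_w^\alpha E(a(t)+w)|\le C\,\alpha!\,\rho^{-|\alpha|}\qquad\text{on }\Omega(2\rho).
\end{equation}
There are at most $d^m$ multi-indices of length $m$. Hence Taylor's formula on the
real segment from $a(t)$ to $a(t)+w$ yields
\begin{equation}\label{taylor}
|R_M(w,t)|\le C\,(d|w|/\rho)^{M+1}\le C^M|w|^M\qquad\text{on }W\times[0,T].
\end{equation}

We do not need to continue the wave packets themselves. We identify an amplitude
with its list of coefficients $(u_j)$. For complex $(w,t)$, we let $y_k$ and
$\partial_{y_k}$ act on this list by (\ref{ladder}), with the extensions
(\ref{data}). We let $L_2$ act as $i\partial_t$, and we let $\I$ integrate along
the segment from $0$ to $t$. Every operation in (\ref{recperp}) and (\ref{recg})
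then preserves holomorphy in $\Omega$ and has its original meaning at real points.
Thus, the coefficients of $g_n$ and $\phi_n^\perp$ are holomorphic in $\Omega$.
All amplitudes below have this property.

\section{Estimates of the Terms of the Expansion}\label{est}

Fix an integer $M\ge\max(J,4)$. For $0\le n\le M+1$, define
\[
\Omega_n=\Omega\Big(2\rho-\frac{n\rho}M\Big),\qquad\quad
\|u\|_n=\sum_j\ \sup_{(w,t)\in\Omega_n}e^{-M|t|}\,\|u_j(w,t)\| .
\]
These norms decrease as $n$ increases, and every $\Omega_n$ contains
$W\times[0,T]$. Applying one of the functions (\ref{data}) to the coefficients of
$u$ increases $\|u\|_n$ by at most a factor $C$. Note also that $g_n$ and
$\phi_n^\perp$ have degree at most $4M$ for $n\le M$.

The heart of the proof is the following bound.

\begin{prop}\label{mainprop}
There is a constant $\kappa$, such that for $0\le n\le M$,
\[
p_n:=\|g_n\Phi\|_n+\|\phi_n^\perp\|_n\ \le\ C\,(\kappa\sqrt M)^n .
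\]
\end{prop}

\subsection{The Tools}

The first lemma gives the costs announced in the Introduction. Its proof is in
Section~\ref{tech}.

\begin{lem}\label{tools}
Let $u$ be an amplitude and $0\le n\le M+1$.
\begin{itemize}
\item[i)] If $n\le M$ and $\partial^\alpha$ is a derivative in $(w,t)$ of order
$|\alpha|\le2$ that acts on the coefficients, then
$\|\partial^\alpha u\|_{n+1}\le CM^{|\alpha|}\|u\|_n$.
\item[ii)] If $u$ has degree at most $6M$, then
$\|y_ku\|_n+\|\partial_{y_k}u\|_n\le C\sqrt M\,\|u\|_n$.
\item[iii)] $\|\I u\|_n\le M^{-1}\|u\|_n$.
\end{itemize}
\end{lem}

\begin{lem}\label{Lm}
If $u$ has degree at most $4M$, $0\le n\le M$, and $2\le m\le M+2$, then
\[
\|L_mu\|_{n+1}\le(C_1\sqrt M)^m\,\|u\|_n .
\]
\end{lem}

\noindent{\bf Proof:}\quad By i) and ii), the operators $L_2$,
$\nabla_w\cdot\nabla_y$ and $\Delta_w$ cost at most $CM$, $CM^{3/2}$ and $CM^2$,
respectively. The polynomial $E_m(y,t)$ has at most $d^m$ monomials, whose
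coefficients are bounded by $C\rho^{-m}$ because of (\ref{DE}). Each monomial costs
at most $(C\sqrt M)^m$ by $m$ applications of ii), since the degree never exceeds
$4M+m\le6M$.\ep

\subsection{Proof of Proposition \ref{mainprop}}

Set $\lambda=C_1\sqrt M$. For $k<n\le M$ and $2\le m\le M+2$, Lemma~\ref{Lm} gives
$\|L_m\phi_k\|_n\le\|L_m\phi_k\|_{k+1}\le\lambda^mp_k$. We insert this in
(\ref{recperp}) and (\ref{recg}), and use Lemma~\ref{tools}~iii):
\[
\|\phi_n^\perp\|_n\le C\sum_{k=0}^{n-2}\lambda^{n-k}p_k,\qquad
\|g_n\Phi\|_n\le\frac CM\Big(\|\phi_n^\perp\|_n
+\lambda^2\sum_{k=0}^{n-1}\lambda^{n-k}p_k\Big).
\]
Since $\lambda^2/M=C_1^2$ does not depend on $M$, we obtain
\begin{equation}\label{key}
\lambda^{-n}p_n\ \le\ C_2\sum_{k=0}^{n-1}\lambda^{-k}p_k,\qquad 1\le n\le M .
\end{equation}
The partial sums $s_n=\sum_{k\le n}\lambda^{-k}p_k$ therefore satisfy
$s_n\le(1+C_2)s_{n-1}$, and $s_0=p_0\le C$. Hence
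$p_n\le\lambda^ns_n\le C\lambda^n(1+C_2)^n$. This is the claim, with
$\kappa=C_1(1+C_2)$.\ep

\section{Exponential Error Bounds}\label{err}

We now prove Theorem~\ref{main}. Set $\theta=\eps\sqrt M$, and let $\one_W$ be the
indicator function of $w\in W$. We pass from the norms of Section~\ref{est} to
$L^2$ by a moment bound.

\begin{lem}\label{moment}
If $u$ has degree at most $5M$, $0\le k\le M$, and $t\in[0,T]$, then
\[
\big\|\,|X-a(t)|^k\,\Psi[\one_Wu](t)\big\|\le C^M\,\theta^k\,\|u\|_{M+1}.
\]
\end{lem}

\noindent{\bf Proof:}\quad Each function $\eps^{-d/2}\ffi_j(w/\eps,t)$ is
normalized in $L^2(dw)$. So, for an amplitude $f$ of any degree,
\[
\|\Psi[\one_Wf](t)\|\le\sum_j\sup_{w\in W}\|f_j(w,t)\|\le e^{MT}\|f\|_{M+1}.
\]
Next, $|w|^k\le d^{k/2}\sum_l|w_l|^k$ and
$w_l^k\,\Psi[\one_Wu]=\eps^k\,\Psi[\one_W\,y_l^ku]$. We take $f=y_l^ku$ and apply
Lemma~\ref{tools}~ii) $k$ times.\ep

\subsection{The Residual}

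Assume $\kappa\theta\le1/2$, so that $\eps\le\theta\le1$. It is convenient to work
first with the full partial sum
\[
u=\sum_{n=0}^M\eps^n\phi_n .
\]
It has degree at most $4M$, and Proposition~\ref{mainprop} gives
$\|u\|_M\le C\sum_n2^{-n}\le C$.

We apply (\ref{ident}) to $Fu$ and commute $F$ to the left. By (\ref{order}), the
terms $\eps^{n+m}L_m\phi_n$ with $n+m\le M$ add up to $Gu$. What remains is
\begin{equation}\label{resid}
\xi:=\big(i\eps^2\partial_t-H(\eps)\big)\Psi[Fu]=\Psi[Fv]-\Psi[FR_Mu]+\Psi[z],
\end{equation}
where
\[
v=\sum_{\substack{0\le n\le M,\ 2\le m\le M\\ n+m>M}}\eps^{n+m}L_m\phi_n,\qquad
z=\frac{\eps^4}2(\Delta F)\,u+\nabla F\cdot\big(\eps^4\nabla_wu+\eps^3\nabla_yu\big).
\]

\begin{lem}\label{small}
For $t\in[0,T]$, we have $\|\xi(t)\|\le C^M\theta^M$.
\end{lem}

\noindent{\bf Proof:}\quad We bound the three terms of (\ref{resid}) by
Lemma~\ref{moment}, absorbing powers of $M$ into $C^M$.

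The amplitude $v$ has degree at most $5M$ and is a sum of at most $M^2$ terms. By
Lemma~\ref{Lm} and Proposition~\ref{mainprop}, each of them has
$\|\cdot\|_{M+1}$ norm at most $C(\kappa\theta)^{n+m}\le C(\kappa\theta)^M$. We
apply Lemma~\ref{moment} with $k=0$.

By (\ref{taylor}), $|FR_M|\le C^M|w|^M\one_W$. We apply Lemma~\ref{moment} to $u$
with $k=M$.

The functions $\nabla F$ and $\Delta F$ vanish for $|w|<b_0$, so they are bounded
by $C(|w|/b_0)^M\one_W$. By Lemma~\ref{tools}, the amplitudes $u$,
$\partial_{w_l}u$ and $\partial_{y_l}u$ have $\|\cdot\|_{M+1}$ norms at most $CM$.
We apply Lemma~\ref{moment} to each of them with $k=M$.\ep

\subsection{Optimal Truncation}

Let $N\ge\max(J,2)$ and take $M=N+2$. Then $M\le2N$ and
$\theta\le\sqrt2\,\eps\sqrt N$. If we choose $K\ge2\sqrt2\,\kappa$, the hypothesis
$K\eps\sqrt N\le1$ ensures $\kappa\theta\le1/2$.

The function $\Psi[Fu]$ is smooth, has compact support in $X$, and lies in the
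domain of $H(\eps)$ for each $t$. Thus the derivative of
$e^{itH(\eps)/\eps^2}\Psi[Fu](t)$ is $-i\eps^{-2}e^{itH(\eps)/\eps^2}\xi(t)$. We
integrate, and use Lemma~\ref{small} and $\eps^{-2}=M\theta^{-2}$, to get
\begin{equation}\label{duhamel}
\big\|e^{-itH(\eps)/\eps^2}\Psi[Fu](0)-\Psi[Fu](t)\big\|
\le T\eps^{-2}C^M\theta^M\le C^M\theta^N .
\end{equation}

By (\ref{approx}), $\Psi_N=\Psi[F(u-q)]$, where
$q=\eps^{N+1}g_{N+1}\Phi+\eps^{N+2}g_{N+2}\Phi$. Proposition~\ref{mainprop} gives
$\|q\|_{M+1}\le C(\kappa\theta)^N$, so $\|\Psi[Fq](t)\|\le C^M\theta^N$ by
Lemma~\ref{moment}. Hence (\ref{duhamel}) remains true with $\Psi_N$ in place of
$\Psi[Fu]$. Also, $\|u-q\|_{M+1}\le C$, so Lemma~\ref{moment} with $k=N$ bounds the
left side of (\ref{B}) by $C^M\theta^N$. Since
\[
C^M\theta^N\le\big(\sqrt2\,C^2\,\eps\sqrt N\big)^N,
\]
both (\ref{A}) and (\ref{B}) hold when $K$ is large enough.

Now let $N=\lfloor g^2/\eps^2\rfloor$ with $Kg<1$. Then $\eps\sqrt N\le g$ and
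$N\ge g^2/\eps^2-1$, so
\[
(K\eps\sqrt N)^N\le(Kg)^N\le(Kg)^{-1}e^{-\Gamma(g)/\eps^2}.
\]
This proves (\ref{expA}). By (\ref{B}), the left side of (\ref{expB}) is at most
$(Kg/b)^N$, and the same computation with $Kg/b$ in place of $Kg$ proves
(\ref{expB}). Theorem~\ref{main} follows.\ep

\noindent{\bf Remark:}\quad The leading term dominates $\Psi_*$. Indeed, for
$n\ge\max(J,4)$, Proposition~\ref{mainprop} and Lemma~\ref{moment} with $M=n$ give
$\|\Psi[Fg_n\Phi]\|+\|\Psi[F\phi_n^\perp]\|\le(C\sqrt n)^n$. If $g$ is small, then
$(C\eps\sqrt n)^n\le C\eps\sqrt n\,2^{1-n}$ for $1\le n\le N+2$. Summing over $n$,
we find $\Psi_*=\Psi[Fg_0\Phi]+O(\eps)$ for fixed $J$. In particular,
$\|\Psi_*(t)\|^2\to\sum_j|c_j|^2$ as $\eps\to0$.

\section{A Generalization}\label{gene}

Because $K$ does not depend on $J$, we may let $J$ grow with $N$. This gives the
finite time part of \cite[Theorem 8.2]{HJ}, with the choice $J=N$. We do not
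discuss the extensions to Ehrenfest times that are also given in \cite{HJ}.

\begin{thm}
Assume {\bf H$_0$} and {\bf H$_1$}. Let $f=\sum_jc_j\ffi_j(\cdot,0)$, where
$|c_j|\le\beta e^{-\mu|j|}$ for some $\beta,\mu>0$. For $0<g<1/K$, construct
$\Psi_*$ from the $c_j$ with $|j|\le J=N=\lfloor g^2/\eps^2\rfloor$. Let
$\Psi_f=\Psi[Ff\Phi](0)+(1-P(X))\Psi_*(0)$. Then there are $C',\Gamma'>0$, such
that for small $\eps$ and all $t\in[0,T]$,
\[
\big\|e^{-itH(\eps)/\eps^2}\Psi_f-\Psi_*(t)\big\|\le C'e^{-\Gamma'/\eps^2}.
\]
\end{thm}

\noindent{\bf Proof:}\quad The sums $\sum_{|j|\le N}|c_j|$ are bounded uniformly in
$N$, so (\ref{expA}) holds with a prefactor independent of $\eps$. Since $g_n$
vanishes at $t=0$ for $n\ge1$, we have
$\|\Psi_f-\Psi_*(0)\|\le\sup|F|\,\sum_{|j|>N}|c_j|=O(e^{-\mu N/2})$. The result
follows because the propagator is unitary.\ep

\section{Technicalities}\label{tech}

\noindent{\bf Proof of Lemma \ref{tools}:}\quad i) The closed polydisc of radius
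$\rho/M$ about a point $(w,t)\in\Omega_{n+1}$ lies in $\Omega_n$. At its points
$(w',t')$, we have $e^{M|t'|}\le e^\rho e^{M|t|}$. Cauchy's inequality therefore
gives
\[
e^{-M|t|}\,\|\partial^\alpha u_j(w,t)\|\le\alpha!\,(M/\rho)^{|\alpha|}\,e^\rho
\sup_{(w',t')\in\Omega_n}e^{-M|t'|}\,\|u_j(w',t')\| .
\]
We take the supremum over $\Omega_{n+1}$ and sum over $j$.

ii) By (\ref{ladder}), each $u_j$ contributes to at most $2d$ coefficients of
$y_ku$ or $\partial_{y_k}u$. In each contribution it is multiplied by a function
that is bounded on $\Omega$ by $C\sqrt{|j|+1}\le C\sqrt{7M}$.

iii) Let $\sigma_j$ be the $j^{\rm th}$ summand in $\|u\|_n$. For
$(w,t)\in\Omega_n$, the segment from $(w,0)$ to $(w,t)$ lies in $\Omega_n$, so
\[
\Big\|\int_0^tu_j(w,s)\,ds\Big\|\le\sigma_j\int_0^{|t|}e^{Ms}\,ds
\le\frac{\sigma_j}M\,e^{M|t|}.
\]
We multiply by $e^{-M|t|}$, take the supremum, and sum over $j$.\ep

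\end{document}
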